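\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}

\begin{document}
\title{Radial stretch maps, finite total $Q$-curvature and the isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Y.~Wang's theorem that the volume density of a normal metric on $\R^n$, whose total $Q$-curvature is finite and less than that of a half cylinder, is comparable to a quasiconformal Jacobian. The isoperimetric and Sobolev inequalities follow. The map is a limit of compositions of explicit radial stretches. The theorem of Bonk, Heinonen and Saksman, on which the original proof rests, is not used, nor is any other result of quasiconformal theory.
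\end{abstract}

\section{Introduction}

By the work of Cohn-Vossen \cite{CV} and Huber \cite{Hu}, a complete open surface with integrable Gaussian curvature satisfies $\int_M K\,dv\le 2\pi\chi(M)$. Finn \cite{Finn} identified the deficit with the isoperimetric ratios of large discs at the ends, and Li and Tam \cite{LT} treated the isoperimetric inequality for arbitrary domains on such surfaces.

In dimension four the Gaussian curvature is replaced by the $Q$-curvature. For $g=e^{2w}|dx|^2$ on $\R^4$ it is given by $\Delta^2w=2Qe^{4w}$. Put $d\mu=\frac1{4\pi^2}Qe^{4w}dx$. The total $Q$-curvature is finite when $\mu$ has finite total variation, and $g$ is then called normal if
\begin{equation}\label{w}
w(x)=\int\log\frac{|z|}{|x-z|}\,d\mu(z)+C_0
\end{equation}
for a constant $C_0$. Chang, Qing and Yang \cite{CQY} showed that $\mu(\R^4)\le1$ for complete normal metrics, and extended Finn's formula to them. Wang \cite{W1} proved that the strict inequality gives an isoperimetric inequality for all domains. The purpose of this paper is to give a simple proof of her results.

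The dimension plays no role in the argument, so we work on $\R^n$, $n\ge2$, under the following hypothesis.
\begin{itemize}
\item[(N)] $g=e^{2w}|dx|^2$, where $w$ is given by \eqref{w}, the measure $d\mu=P\,dx$ has a locally bounded density $P\in L^1(\R^n)$, and $\alpha:=\mu(\R^n)<1$.
\end{itemize}
This covers the four-dimensional case and the higher-dimensional cases stated in \cite{W1}. Under (N) the function $w$ is finite and continuous.

\begin{theorem}[Wang \cite{W1}]\label{iso}
Assume {\rm(N)}. Let $1\le p<n$ and $p^*=\frac{np}{n-p}$. Then
\begin{equation}\label{sob}
\Big(\int|u|^{p^*}dv_g\Big)^{1/p^*}\le C(g,p)\Big(\int|\nabla_gu|_g^p\,dv_g\Big)^{1/p}
\end{equation}
for all compactly supported Lipschitz functions $u$, and
\[
|\Omega|_g^{\frac{n-1}{n}}\le C(g)\,|\partial\Omega|_g
\]
for all smooth bounded domains $\Omega$.
\end{theorem}

As in \cite{W1}, this is deduced from a stronger statement.

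\begin{theorem}[Wang \cite{W1}]\label{main}
Assume {\rm(N)}. There are an $H$-quasiconformal map $f:\R^n\to\R^n$ and a constant $C=C(g)$ such that
\[
C^{-1}e^{nw}\le J_f\le Ce^{nw}\quad\text{a.e.}
\]
The constant $H$ depends only on $\alpha$.
\end{theorem}

\begin{theorem}[Wang \cite{W1}]\label{bilip}
Assume {\rm(N)}. Then $(\R^n,d_g)$ is bi-Lipschitz equivalent to Euclidean $\R^n$.
\end{theorem}

The half cylinder, for which $\alpha=1$, shows that the bound on $\alpha$ cannot be relaxed.

We recall the earlier work on these questions. Below, $\mu=\mu^+-\mu^-$ is the Jordan decomposition and $\|\mu\|$ is the total variation. For surfaces, bi-Lipschitz parametrizations were found by Fu \cite{Fu} when the total absolute curvature is small, and by Bonk and Lang \cite{BL}, with the sharp constant, when $\int K^+dv<2\pi$ and $\int K^-dv<\infty$. In higher dimensions, Bonk, Heinonen and Saksman \cite{BHS} obtained Theorem \ref{main} for small $\|\mu\|$ by an iteration of quasiconformal flows; Austin \cite{Au} carried their method to the Heisenberg group. The proof in \cite{W1} composes a cone map with a map supplied by \cite{BHS}. Later Wang \cite{W2} proved the isoperimetric inequality with a uniform constant when $\mu^+(\R^n)<1$, using $A_p$ weights and the Sobolev inequality of David and Semmes \cite{DS}. Li and Xu \cite{LX} recently found the sharp constant when $Q\ge0$. These last two proofs do not produce a map.

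Our approach is to prescribe the distances $|f(x)-f(y)|$ in place of the Jacobian. For a finite signed Borel measure $\nu$ and $x\ne y$, define
\begin{equation}\label{D}
D_\nu(x,y)=|x-y|\,\exp\int\log\frac{1+|z|}{\max\{|x-z|,|y-z|\}}\,d\nu(z).
\end{equation}
The integrand is a bounded continuous function of $z$; the numerator $1+|z|$ is there to make it bounded. We write $A\simeq_KB$ for $K^{-1}B\le A\le KB$.

\begin{theorem}\label{two}
Let $0<\kappa\le1$ and $m\ge0$, and let $\nu$ be a signed Borel measure on $\R^n$ with
\begin{equation}\label{adm}
\nu^+(\R^n)\le1-\kappa,\qquad\|\nu\|\le m.
\end{equation}
Then there is an orientation preserving homeomorphism $f:\R^n\to\R^n$ such that, for all $x\neq y$,
\begin{equation}\label{est}
|f(x)-f(y)|\simeq_LD_\nu(x,y),\qquad\text{where }\log L=(m+1)(e^{m/\kappa}-1).
\end{equation}
\end{theorem}

The estimate \eqref{est} has two advantages. It can be proved by adding one point mass at a time, since each addition is achieved by one radial stretch of the target. It also survives pointwise limits. Theorem \ref{main} comes out on letting $y\to x$.

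The proof also gives the following analogue of the Bonk--Lang theorem, with the sharp threshold but without the sharp constant. We have not found it in the literature for $n\ge3$. It implies the uniform isoperimetric inequality of \cite{W2} for normal metrics.

\begin{corollary}\label{unif}
Assume {\rm(N)} and $\mu^+(\R^n)<1$. Then $(\R^n,d_g)$ is $L$-bi-Lipschitz equivalent to Euclidean $\R^n$, where $L$ is given by \eqref{est} with $\kappa=1-\mu^+(\R^n)$ and $m=\|\mu\|$.
\end{corollary}

Several ingredients come from earlier work. Composing many small corrections, each adapted to the map already built, and bounding the accumulated error by a Gronwall argument, is the scheme of \cite{BHS}. Approximation by metrics with finitely many cone points is classical for surfaces and is used in \cite{BL}. Replacing a large compact part of $\mu$ by a model measure of the same mass is the idea of \cite{W1}. What we add is the quantity \eqref{D} and the explicit step of Proposition \ref{step}, which takes the place of the flows. Beyond calculus and measure theory, we use Tychonoff's theorem, invariance of domain, Rademacher's theorem and the Euclidean Sobolev inequality.

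Section 2 contains the definitions and an inequality for radial maps. In Section 3 we prove Theorem \ref{two} and then Theorem \ref{main}. The remaining statements are derived in Section 4.

\section{Quasiconformal maps and radial stretches}

As in \cite{W1}, an orientation preserving homeomorphism $f$ of $\R^n$ is called $H$-quasiconformal if, at every point $x$,
\[
H(x,f):=\limsup_{r\to0}\ \sup_{|y-x|=|y'-x|=r}\frac{|f(y)-f(x)|}{|f(y')-f(x)|}\le H.
\]
Its Jacobian is $J_f=\det Df$. The pointwise Lipschitz constant at $x$ of a map $F$ between metric spaces is $\limsup_{y\to x}d(F(x),F(y))/d(x,y)$. We shall use the elementary fact that a map defined on an interval is $\Lambda$-Lipschitz if its pointwise Lipschitz constant is at most $\Lambda$ at every point.

\begin{example}
Let $\nu=a\delta_0$ with $a<1$. Then $D_\nu(x,y)=|x-y|\max\{|x|,|y|\}^{-a}$. The next lemma shows that the cone map $f(x)=x|x|^{-a}$ satisfies $|f(x)-f(y)|\simeq_kD_\nu(x,y)$ with $k=\max\{1-a,\frac1{1-a}\}$.
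\end{example}

\begin{lemma}\label{radial}
Let $k\ge1$, and let $h:(0,\infty)\to(0,\infty)$ satisfy
\begin{equation}\label{h}
\log\frac{h(S)}{h(s)}\simeq_k\log\frac Ss\qquad\text{for }0<s<S.
\end{equation}
Define $\varphi(0)=0$ and $\varphi(\xi)=h(|\xi|)\,\xi/|\xi|$ for $\xi\neq0$. Then for $\xi\ne\eta$ in $\R^n$,
\[
|\varphi(\xi)-\varphi(\eta)|\simeq_k\frac{h(S)}S\,|\xi-\eta|,\qquad\text{where }S=\max\{|\xi|,|\eta|\}.
\]
\end{lemma}

\begin{proof}
After rescaling the source and the target, we may assume $|\xi|=S=h(S)=1$, so that $\varphi(\xi)=\xi$. Write $\eta=t\theta$ and $\varphi(\eta)=\tau\theta$, with $|\theta|=1$ and $t,\tau\in[0,1]$. By \eqref{h}, $\tau\ge t^k$ and $t\ge\tau^k$. Bernoulli's inequality gives $1-\tau\le k(1-t)$ and $1-t\le k(1-\tau)$. Hence
\[
|t-\tau|\le(k-1)\min\{1-t,1-\tau\}\le(k-1)\min\{|\xi-t\theta|,|\xi-\tau\theta|\}.
\]
The distances $|\xi-t\theta|$ and $|\xi-\tau\theta|$ differ by at most $|t-\tau|$, so each is at most $k$ times the other.
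\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that, seen from any one point $q\in\R^n$, the function $D_\nu$ is nearly radial. For $r>0$ put
\[
\rho_{\nu,q}(r)=r\,\exp\int\log\frac{1+|z|}{\max\{r,|q-z|\}}\,d\nu(z).
\]

\begin{lemma}\label{profile}
Suppose $\nu$ satisfies \eqref{adm}, and let $\rho=\rho_{\nu,q}$. Then
\begin{align}
D_\nu(x,q)&\simeq_{e^m}\rho(|x-q|)&&\text{for }x\ne q,\label{p1}\\
\log\frac{\rho(R)}{\rho(r)}&\ge\kappa\log\frac Rr&&\text{for }0<r<R.\label{p2}
\end{align}
Moreover, $\rho$ is an increasing homeomorphism of $(0,\infty)$.
\end{lemma}

\begin{proof}
The triangle inequality gives $\max\{|x-z|,|q-z|\}\simeq_2\max\{|x-q|,|q-z|\}$, and \eqref{p1} follows since $2^m\le e^m$. Next,
\[
\log\frac{\rho(R)}{\rho(r)}=\log\frac Rr-\int\log\frac{\max\{R,|q-z|\}}{\max\{r,|q-z|\}}\,d\nu(z),
\]
and the integrand lies between $0$ and $\log(R/r)$. This proves \eqref{p2} and the continuity of $\rho$, which together give the last assertion.
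\end{proof}

We say that a map $f:\R^n\to\R^n$ \emph{realizes $\nu$ with error $E\ge0$} if
\[
|f(x)-f(y)|\simeq_{e^E}D_\nu(x,y)\qquad\text{for all }x\ne y.
\]
The identity realizes the zero measure with error $0$. The following proposition is the main step.

\begin{proposition}\label{step}
Suppose that $\nu$ and $\tilde\nu=\nu+a\delta_q$ both satisfy \eqref{adm}, and that $f$ realizes $\nu$ with error $E$. Then some map $\tilde f$ realizes $\tilde\nu$ with an error $\tilde E$ such that
\[
\tilde E+m+1\le\Big(1+\frac{|a|}\kappa\Big)(E+m+1).
\]
\end{proposition}

\begin{proof}
Translate $f$ so that $f(q)=0$. Put $\rho=\rho_{\nu,q}$, $\tilde\rho=\rho_{\tilde\nu,q}$, $c=(1+|q|)^a$ and $k=1+|a|/\kappa$. By the definitions,
\begin{equation}\label{add}
\tilde\rho(r)=c\,r^{-a}\rho(r),\qquad D_{\tilde\nu}(x,y)=c\max\{|x-q|,|y-q|\}^{-a}D_\nu(x,y).
\end{equation}
Let $\varphi$ be the radial map that takes the sphere of radius $\rho(r)$ to the sphere of radius $\tilde\rho(r)$ for every $r$. That is, $\varphi$ is the map of Lemma \ref{radial} for
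\[
h=\tilde\rho\circ\rho^{-1},\qquad\frac{h(s)}s=c\,\big(\rho^{-1}(s)\big)^{-a}.
\]
We take $\tilde f=\varphi\circ f$.

For $r<R$, the numbers $\log\frac{\rho(R)}{\rho(r)}$ and $\log\frac{\tilde\rho(R)}{\tilde\rho(r)}$ differ by $|a|\log\frac Rr$, and both are at least $\kappa\log\frac Rr$ by \eqref{p2}. So each is at most $k$ times the other, which is \eqref{h}. Put $r(x)=\rho^{-1}(|f(x)|)$ for $x\ne q$, and $r(q)=0$. Lemma \ref{radial} gives
\begin{equation}\label{one}
|\tilde f(x)-\tilde f(y)|\simeq_kc\max\{r(x),r(y)\}^{-a}\,|f(x)-f(y)|.
\end{equation}
For $x\ne q$, the hypothesis on $f$ and \eqref{p1} give
\[
\rho(r(x))=|f(x)-f(q)|\simeq_{e^{E+m}}\rho(|x-q|).
\]
By \eqref{p2} it follows that $r(x)\simeq_{e^{(E+m)/\kappa}}|x-q|$, and this is also true for $x=q$. Insert this and the hypothesis on $f$ into \eqref{one}, and compare with \eqref{add}. We find that $\tilde f$ realizes $\tilde\nu$ with error
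\[
\tilde E=E+\log k+\frac{|a|}\kappa(E+m)\le E+\frac{|a|}\kappa(E+m+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Suppose first that $\nu=\sum_{i=1}^Na_i\delta_{q_i}$ with distinct points $q_i$. Every partial sum satisfies \eqref{adm}. Starting from the identity and applying Proposition \ref{step} $N$ times, we realize $\nu$ with an error $E$ such that
\[
E+m+1\le(m+1)\prod_{i=1}^N\Big(1+\frac{|a_i|}\kappa\Big)\le(m+1)e^{m/\kappa}.
\]
Thus $E\le\log L$.

For general $\nu$, choose Borel maps $T_j:\R^n\to\R^n$ with finite range such that $T_j(z)\to z$ for every $z$. The push-forwards $\nu_j=(T_j)_*\nu$ have finite support and satisfy \eqref{adm}. Since the integrand in \eqref{D} is bounded and continuous, $D_{\nu_j}(x,y)\to D_\nu(x,y)$ for all $x\ne y$. Let $f_j$ realize $\nu_j$ with error $\log L$, normalized by $f_j(0)=0$. For each $x$ the sequence $f_j(x)$ is bounded. By Tychonoff's theorem, $(f_j)$ has a cluster point $f$ in the topology of pointwise convergence. For each pair $x\ne y$, a subsequence of $(f_j(x),f_j(y))$ converges to $(f(x),f(y))$, so $f$ satisfies \eqref{est}.

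By \eqref{est} and \eqref{p1},
\[
|f(x)-f(q)|\simeq_{Le^m}\rho_{\nu,q}(|x-q|)\qquad\text{for all }x\ne q.
\]
As $\rho_{\nu,q}$ is an increasing homeomorphism of $(0,\infty)$, the map $f$ is injective, continuous and proper. Its image is closed by properness and open by invariance of domain. Hence $f$ is a homeomorphism of $\R^n$. Composing with a reflection if necessary, we make it orientation preserving.
\end{proof}

It remains to pass from $\mu$, whose positive part may be large, to a measure satisfying \eqref{adm}, and to let $y\to x$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\alpha^+=\max\{\alpha,0\}$, $\kappa=(1-\alpha^+)/2$ and $m=|\alpha|+1$. Choose a ball $B=B(0,R)$ with $|\mu|(\R^n\setminus B)\le\kappa/2$. Let $\nu$ be equal to $\mu$ outside $B$, and to the multiple of Lebesgue measure with mass $\mu(B)$ inside $B$. Since $|\mu(B)-\alpha|\le\kappa/2$,
\[
\nu^+(\R^n)\le\alpha^++\kappa=1-\kappa,\qquad\|\nu\|\le|\alpha|+\kappa\le m.
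\]
Let $f$ and $L$ be given by Theorem \ref{two}. Note that $L$ depends only on $\alpha$. Define
\[
v(x)=\int\log\frac{1+|z|}{|x-z|}\,d\nu(z).
\]
The integral converges absolutely for every $x$, because $\nu$ is finite and has a locally bounded density. By \eqref{w},
\[
w(x)-v(x)=\text{const}-\int_B\log|x-z|\,d(\mu-\nu)(z).
\]
The last integral is bounded for $|x|\le2R$, since $\mu-\nu$ has bounded density. For $|x|\ge2R$ we may replace $\log|x-z|$ by $\log(|x-z|/|x|)$, since $(\mu-\nu)(B)=0$, and the integrand is then at most $\log2$ in absolute value. Thus $w-v$ is bounded. Put $\Lambda=L\,e^{\sup|w-v|}$.

Fix $x$. For $|y-x|\le1$ we have $|x-z|\le\max\{|x-z|,|y-z|\}\le|x-z|+1$. Dominated convergence therefore gives $D_\nu(x,y)/|x-y|\to e^{v(x)}$ as $y\to x$. By \eqref{est}, all limit values of $|f(y)-f(x)|/|y-x|$ as $y\to x$ lie in $[L^{-1}e^{v(x)},Le^{v(x)}]$. Hence $H(x,f)\le L^2$ at every point, and
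\begin{equation}\label{inf}
\Lambda^{-1}e^{w(x)}\le\liminf_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}\le\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}\le\Lambda e^{w(x)}.
\end{equation}
Since $w$ is continuous, $f$ is locally Lipschitz, and so differentiable almost everywhere. At a point of differentiability, \eqref{inf} says that the singular values of $Df$ lie in $[\Lambda^{-1}e^w,\Lambda e^w]$. As $f$ preserves orientation, we conclude that
\begin{equation}\label{jac}
\Lambda^{-n}e^{nw}\le J_f\le\Lambda^ne^{nw}\quad\text{a.e.}
\end{equation}
The theorem holds with $H=L^2$ and $C=\Lambda^n$.
\end{proof}

\section{Proof of bi-Lipschitz parametrization and isoperimetric inequality}

The deductions in this section are standard. We keep the map $f$ and the constant $\Lambda$ from the last proof.

\begin{proof}[Proof of Theorem \ref{bilip}]
Since $w$ is continuous, $d_g(x,y)/|x-y|\to e^{w(x)}$ as $y\to x$. By \eqref{inf}, the homeomorphism $f:(\R^n,d_g)\to(\R^n,|\cdot|)$ and its inverse have pointwise Lipschitz constant at most $\Lambda$ everywhere. Apply the fact recalled in Section 2 to $f$ along curves parametrized by $g$-arclength, and to $f^{-1}$ along line segments. This gives
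\[
\Lambda^{-1}d_g(x,y)\le|f(x)-f(y)|\le\Lambda\,d_g(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{unif}]
Here $\mu$ itself satisfies \eqref{adm}, so we may take $\nu=\mu$ in the proof of Theorem \ref{main}. Then $w-v$ is constant, and $e^{w-v}f$ satisfies \eqref{inf} with $\Lambda=L$. The previous proof applies to this map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
The function $U=u\circ f^{-1}$ is Lipschitz with compact support, and
\[
|\nabla U|\circ f\le\Lambda e^{-w}|\nabla u|=\Lambda|\nabla_gu|_g\quad\text{a.e.}
\]
The Euclidean Sobolev inequality states that $\|U\|_{L^{p^*}}\le S_{n,p}\|\nabla U\|_{L^p}$. Changing variables on both sides and using \eqref{jac}, we get
\[
\|u\|_{L^{p^*}(dv_g)}\le\Lambda^{n/p^*}S_{n,p}\|\nabla U\|_{L^p}\le\Lambda^{2n/p}S_{n,p}\|\nabla_gu\|_{L^p(dv_g)},
\]
which is \eqref{sob}. Finally take $p=1$ and $u_\epsilon(x)=\max\{0,1-\operatorname{dist}(x,\Omega)/\epsilon\}$, with the Euclidean distance. The left side of \eqref{sob} is at least $|\Omega|_g^{(n-1)/n}$, while
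\[
\int|\nabla_gu_\epsilon|_g\,dv_g=\int|\nabla u_\epsilon|\,e^{(n-1)w}dx\longrightarrow\int_{\partial\Omega}e^{(n-1)w}d\sigma=|\partial\Omega|_g
\]
as $\epsilon\to0$. This proves the isoperimetric inequality.
\end{proof}

\end{document}
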